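\documentclass[a4paper,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite}

\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{prob}{Problem}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf Recovering Sturm-Liouville operators on trees from three spectra}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} The known uniqueness theorems recover the Sturm-Liouville potential on a tree with $b$ boundary vertices from $b$ spectra. We prove that three spectra are enough for every $b$, and that of the third spectrum one needs only every $N$-th eigenvalue, where $N$ is arbitrary. This holds for all real potentials of the class $W_2^{-1}$, with no a priori information on them, and for an open set of edge lengths that contains all the rationally independent ones. The third spectrum cannot be replaced by finitely many eigenvalues. A condition on the lengths is also necessary: for the star-shaped graph with $b$ equal edges, the least number of spectra has the order $b/\log b$. The proof reduces the nonlinear problem to a linear one with quasiperiodic coefficients by translating the spectral parameter to infinity.

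\vspace{1cm}

{\large \bf 1. Introduction}

\bigskip

This paper deals with the amount of spectral data needed to determine a differential operator on a metric tree. For the background on quantum graphs and their inverse problems, we refer to \cite{BK13, Kur24, Yur16}.

By Borg's theorem \cite{Borg46}, the Sturm-Liouville potential on an interval is determined by two spectra. For trees, Belishev \cite{Bel04} and Brown and Weikard \cite{BW05} proved uniqueness theorems that use data equivalent to the whole Dirichlet-to-Neumann matrix. Yurko \cite{Yur05} reduced the data to $b$ spectra, where $b$ is the number of boundary vertices. These are the spectrum of a basic problem and the spectra of $b-1$ problems, in each of which the condition is changed at one vertex. A related leaf-peeling method is due to Avdonin and Kurasov \cite{AK08}. Singular potentials were treated in \cite{FIY08, Bond25}, and stability has recently been studied in \cite{Bond25, CB26, Kuz26}.

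Bondarenko \cite{Bond17} asked whether the system of $b$ spectra is minimal and whether these data can be reduced in any way. She pointed out that minimality was open even for the star with three edges. Reductions are known under a priori information. If the potential is given on a part of the graph, then fewer spectra or fractions of spectra suffice \cite{Piv00, Yang10, BS17, Bond17}. The result closest to ours is that of Visco-Comandini, Mirrahimi and Sorine \cite{VMS09}. For a star-shaped graph, under an assumption on the lengths, they identify sufficiently small $H^1$-potentials from two reflection coefficients, which amount to four spectra. The coefficients correspond to the Dirichlet and to the Neumann conditions at all the boundary vertices. We also change many boundary conditions at once.

Our goal is to answer Bondarenko's question for trees of arbitrary structure and for arbitrary potentials. Take two problems that differ at one boundary vertex, as in Borg's theorem. Take a third problem, in which the conditions are changed at all the other boundary vertices, with at most one exception. Theorem~\ref{thm:main} states that {\it the first two spectra and every $N$-th eigenvalue of the third one determine the potential on the whole tree}. Thus the number of spectra drops from $b$ to $2 + 1/N$, which is new also for $b = 3$. For each $N$, the admissible edge lengths form an open set of full measure, containing all the rationally independent vectors. Rational independence is the usual assumption in recovering the shape of a graph \cite{GS01, KN05, AK08}.

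The result is sharp in three respects. The third spectrum cannot be cut down to a finite set, and one cannot leave the conditions unchanged at two vertices (Theorem~\ref{thm:nonuniq}). Nor can the restriction on the lengths be dropped: for the equilateral star, the least number of spectra has the order $b/\log b$ (Theorem~\ref{thm:star}). We do not obtain a reconstruction algorithm. We also do not decide whether two spectra can suffice when the two problems differ at $b-1$ or $b$ vertices.

Our method is as follows. The difference between two potentials with the same data is measured by a family of functions of exponential type. We translate this family to infinity and normalize it. The limit is a nonzero solution of a linear problem that does not involve the potentials, and we prove a Liouville-type theorem for this problem. Limits of translates are used in a similar way in Beurling's sampling theory \cite{Beu89}. The description of high energies on a graph by a linear flow on a torus goes back to Barra and Gaspard \cite{BG00}.

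The paper has the following structure. Section~2 collects the properties of characteristic functions. In Section~3, we state the inverse problem and the uniqueness theorem, and reduce the theorem to the linear problem. That problem is studied in Section~4. Section~5 contains the examples showing sharpness.

\bigskip

{\large \bf 2. Characteristic functions and other preliminaries}

\bigskip

Let $G$ be a compact tree with $m$ edges and $b \ge 3$ boundary vertices. Vertices of degree two can be removed, so we assume that there are none. Denote the sets of the boundary and of the internal vertices by $\partial G$ and $\mbox{int}\, G$. Fix a {\it root} $r \in \partial G$, denote its neighbor by $o$, and let $V'$ be the set of all the vertices except $r$.

Each $v \in V'$ is joined to its parent by an edge $e_v$ of length $l_v$. We parametrize $e_v$ by $x \in [0, l_v]$, with $x = 0$ at $v$, and put $l = (l_v)_{v \in V'}$. The set of the children of $v$ is denoted by $\ch v$. The {\it branch} $G_v$ consists of $e_v$ and of all the edges below $v$. Total lengths are denoted by $|G_v|$ and $|G|$. The first common vertex of the paths from $v$ and from $v'$ to the root is denoted by $v \wedge v'$.

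Let $\sigma = (\sigma_v) \in L_2(G)$ be real-valued. The Sturm-Liouville equations with the potentials $q_v = \sigma_v' \in W_2^{-1}(0, l_v)$ are
$$
-(y_v^{[1]})' - \sigma_v y_v^{[1]} - \sigma_v^2 y_v = \la y_v, \qquad y_v^{[1]} := y_v' - \sigma_v y_v, \quad v \in V'.
$$
At each $u \in \mbox{int}\, G$ we impose the standard matching conditions
$$
y_u(0) = y_v(l_v), \quad v \in \ch u, \qquad y_u^{[1]}(0) = \sum_{v \in \ch u} y_v^{[1]}(l_v).
$$
Reversing an edge only replaces $\sigma_v(x)$ by $-\sigma_v(l_v - x)$.

At each boundary vertex, fix either the Dirichlet condition $y = 0$ or the Neumann condition $y^{[1]} = 0$, and call this choice BC. For $I \subset \partial G$, let $L(I)$ be the boundary value problem in which the type of the condition is changed exactly at the vertices of $I$. Its spectrum, in nondecreasing order and with multiplicities, is denoted by $\Lambda(I) = \{ \la_n(I) \}_{n \ge 1}$.

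\begin{remark} \label{rem:q}
The quadratic form of $L(I)$ is $\int_G |y'|^2 + \langle q, |y|^2 \rangle$, where $\langle q, f \rangle = -\int_G \sigma f'$. On a tree, every real bounded functional $q$ on $W_2^1(G)$ has a unique representation
$$
\langle q, f \rangle = -\int_G \sigma f' + \bar q \int_G f, \qquad \bar q = \langle q, 1 \rangle / |G|.
$$
The constant $\bar q$ only shifts the spectra. Hence our setting covers the matching conditions of \cite{Bond17} with known constants $\gamma_j$. It also covers potentials $q \in L_1(G)$ with the classical vertex conditions, because in that case $\bar q$ is found from the asymptotics of a characteristic function as $\la \to -\infty$.
\end{remark}

Let $C_v(x, \la)$ and $S_v(x, \la)$ be the solutions on $e_v$ with $C_v = S_v^{[1]} = 1$ and $C_v^{[1]} = S_v = 0$ at $x = 0$. Put $\la = \rho^2$ and
$$
T_v(\rho) = \begin{bmatrix} C_v(l_v, \la) & \rho S_v(l_v, \la) \\ \rho^{-1} C_v^{[1]}(l_v, \la) & S_v^{[1]}(l_v, \la) \end{bmatrix}, \qquad
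R(\theta) = \begin{bmatrix} \cos \theta & \sin \theta \\ -\sin \theta & \cos \theta \end{bmatrix}.
$$
In order to treat all BC together, we modify these matrices and keep the notation. If $v \ne r$ is a Dirichlet vertex of BC, we multiply $T_v$ by $R(-\pi/2)$ on the right. If $r$ is a Neumann vertex, we multiply $T_o$ by $R(\pi/2)$ on the left. Then $\det T_v = 1$, the matrix $\rho T_v(\rho)$ is entire, and by \cite{HM04t} (see also \cite[Section~2]{Bond17})
\begin{equation} \label{asympt}
T_v(\rho) = R(\theta_v^0 + \rho l_v) + o(\exp(l_v |\im \rho|)), \quad |\rho| \to \infty,
\end{equation}
where $\theta_v^0 \in \{ 0, \pm \pi/2 \}$ depends only on BC.

Define the following polynomials in the entries of the matrices $T_v$:
\begin{equation} \label{rec}
\begin{bmatrix} B_v \\ B_v^* \end{bmatrix} = T_v \begin{bmatrix} P_v \\ Q_v \end{bmatrix}, \qquad
P_v = \prod_{w \in \ch v} B_w, \qquad Q_v = \sum_{w \in \ch v} B_w^* \prod_{w' \in \ch v \setminus \{ w \}} B_{w'}.
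\end{equation}
In particular, $(P_v, Q_v) = (1, 0)$ at the boundary vertices. Put $\Delta = B_o$ and $\Delta^* = B_o^*$. For $I \subset \partial G \setminus \{ r \}$, define $\Delta_I$ in the same way as $\Delta$, but starting from $(P_v, Q_v) = (0, 1)$ at $v \in I$.

This is the usual recursion for characteristic functions \cite{LP09, Bond17}. Up to factors $\pm \rho^k$ independent of $\sigma$, the functions $\Delta$, $\Delta^*$ and $\Delta_I$ are the characteristic functions of $L(\varnothing)$, $L(\{ r \})$ and $L(I)$. Likewise, $B_v$ is a characteristic function of the branch $G_v$. Characteristic functions are real entire functions of $\la$ of order $1/2$, whose zeros are the eigenvalues. By Hadamard's theorem and \eqref{asympt}, they are determined by the spectra.

For $v \in \ch u$, let $P_u^v$ and $Q_u^v$ be formed as $P_u$ and $Q_u$, with $v$ omitted from $\ch u$. Put
\begin{equation} \label{defA}
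A_o = T_o, \quad A_v = A_u \begin{bmatrix} P_u^v & 0 \\ Q_u^v & P_u^v \end{bmatrix} T_v, \qquad
\Phi_o = 1, \quad \Phi_v = \Phi_u P_u^v.
\end{equation}
Thus $\Phi_v$ is the product of the functions $B_w$ over the side branches $G_w$ attached to the interior of the path from $r$ to $v$. Denote the total length of these branches by $\varphi_v$. By induction,
\begin{equation} \label{DA}
\begin{bmatrix} \Delta \\ \Delta^* \end{bmatrix} = A_v \begin{bmatrix} P_v \\ Q_v \end{bmatrix}, \qquad \det A_v = \Phi_v^2, \qquad
A_v =: \begin{bmatrix} a_v & D_v \\ a_v^* & D_v^* \end{bmatrix}.
\end{equation}
Here $a_v$ and $D_v$ are the functions $\Delta$ and $\Delta_{\{ v \}}$ of the tree obtained by deleting the edges below $v$. It follows from \eqref{DA} that
\begin{equation} \label{defH}
\Delta D_v^* - \Delta^* D_v = \Phi_v^2 P_v =: H_v.
\end{equation}
The ratios $K_v := D_v / H_v$ will be our main objects.

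\begin{lem} \label{lem:det}
For $I \subset \partial G \setminus \{ r \}$, the following identity of rational functions holds on $SL_2(\mathbb C)^m$:
\begin{equation} \label{det}
\det [K_{v \wedge v'}]_{v, v' \in I} \cdot \prod_{v \in I} \Phi_v^2 = \Delta^{|I| - 1} \Delta_I.
\end{equation}
\end{lem}

\begin{proof}
We may assume that all the denominators below are nonzero. Write $T_v = \left[ \begin{smallmatrix} \alpha_v & \beta_v \\ \gamma_v & \delta_v \end{smallmatrix} \right]$. Consider the symmetric matrix $\mathcal M$, indexed by $V'$, whose nonzero entries are
$$
\mathcal M_{vv} = \frac{\alpha_v}{\beta_v} + \sum_{w \in \ch v} \frac{\delta_w}{\beta_w}, \qquad \mathcal M_{vw} = \mathcal M_{wv} = -\frac{1}{\beta_w}, \quad w \in \ch v.
$$
Apply Gaussian elimination, moving towards the root. By induction, the pivot at $v$ equals
$$
p_v = \frac{\alpha_v}{\beta_v} + \frac{Q_v}{P_v} = \frac{B_v}{\beta_v P_v}, \qquad \text{because} \quad \frac{\delta_w}{\beta_w} - \frac{1}{\beta_w^2 p_w} = \frac{B_w^*}{B_w}.
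$$
Hence $\det \mathcal M = \Delta / \prod \beta_v$. The same computation shows that the principal minor without the indices $I$ equals $\Delta_I / \prod \beta_v$, and that the principal minor without one index $u$ equals $D_u P_u / \prod \beta_v$. By Jacobi's formula for minors, $\Gamma = \mathcal M^{-1}$ satisfies
$$
\det [\Gamma_{vv'}]_{v, v' \in I} = \Delta_I / \Delta, \qquad \Gamma_{uu} = D_u P_u / \Delta.
$$
Let $w \in \ch u$, and let the vertex $j$ be neither $w$ nor a descendant of $w$. Back substitution gives
$$
\Gamma_{wj} = \frac{P_w}{B_w} \Gamma_{uj} = \frac{\Phi_w P_w}{\Phi_u P_u} \Gamma_{uj}.
$$
For $v, v' \in I$, apply this relation along the paths from $u = v \wedge v'$ to $v$ and to $v'$, and use the symmetry of $\Gamma$. We get $\Gamma_{vv'} = \Phi_v \Phi_{v'} (\Phi_u P_u)^{-2} \Gamma_{uu} = \Phi_v \Phi_{v'} K_u / \Delta$, and \eqref{det} follows.
\end{proof}

For $\theta \in \mathbb C^m$, denote by $f[\theta]$ the value of a polynomial $f$ at $T_v = R(\theta_v)$, $v \in V'$. By a {\it form} we mean a polynomial that is homogeneous in each pair $(\cos \theta_v, \sin \theta_v)$. In questions of divisibility, these $2m$ quantities are regarded as independent variables. The form $B_v[\theta]$ has degree one in the pairs corresponding to the edges of $G_v$, and does not depend on the other pairs. Replacing $(1, 0)$ by $(0, 1)$ at a boundary vertex $v$ amounts to the shift $\theta_v \mapsto \theta_v - \pi/2$. Therefore
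\begin{equation} \label{der}
\Delta_{I \setminus \{ v \}}[\theta] = \frac{\partial}{\partial \theta_v} \Delta_I[\theta], \quad v \in I.
\end{equation}

\begin{lem} \label{lem:free}
Let $\theta \in \mathbb R^m$ and $l \in (0, \infty)^m$.

(i) The entire functions $B_v[\theta + zl]$ and $D_v[\theta + zl]$ of $z$ have only real zeros. A zero of $B_v$ at which $B_v^* \ne 0$ is simple.

(ii) For large $|\im z|$, we have $|B_v[\theta + zl]| \ge c \exp(|G_v| |\im z|)$ with $c > 0$.

(iii) If $\varnothing \ne I \subset \partial G \setminus \{ r \}$, then the forms $\Delta_I$ and $\Delta_{I \setminus \{ v \}}$, $v \in I$, are linearly independent, and $\Delta_I$ is not proportional to $\Delta$.

(iv) The forms $B_v$, $D_v$ and $\Delta_I$ are irreducible.
\end{lem}

\begin{proof}
(i) Let $\im z > 0$ and $\zeta = \theta_v + z l_v$. We have $B_v^* \pm i B_v = e^{\pm i \zeta}(Q_v \pm i P_v)$. If $P_v \ne 0$ and $\im (Q_v / P_v) \le 0$, this gives $|B_v^* + i B_v| < |B_v^* - i B_v|$. That is, $B_v \ne 0$ and $\im (B_v^* / B_v) < 0$. By induction, this holds for all $v$. Hence the zeros of $B_v$ are real and the poles of $B_v^*/B_v$ are simple. The function $D_v$ is a shifted function $\Delta$ of a subtree.

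(ii), (iii) Let $\eps_u = \pm 1$. By induction in \eqref{rec}, the coefficient of $\exp(i \sum \eps_u \theta_u)$ in $(B_v, B_v^*)$ equals
$$
(1, i \eps_v) \prod_{e_u \subset G_v} \frac{1}{2} \Bigl( 1 + \eps_u \sum_{w \in \ch u} \eps_w \Bigr).
$$
It is nonzero if all the signs are equal, which gives (ii). Every internal vertex has at least two children. So the coefficient in $\Delta$, and hence in $\Delta_I$, is also nonzero if $\eps_v = -1$ at one boundary vertex $v$ and all the other signs are $+1$.

By \eqref{der}, a relation $c_0 \Delta_I + \sum c_v \Delta_{I \setminus \{ v \}} = 0$ implies $c_0 + i \sum c_v \eps_v = 0$ for all these choices of signs. Thus all the constants vanish. Similarly, the coefficients of $\Delta$ are those of $\Delta_I$ multiplied by $\prod_{v \in I} (i \eps_v)$, and this factor takes two different values on these choices.

(iv) We show by induction that $P_v$ and $Q_v$ are coprime. This is clear at the boundary vertices. If it holds for $v$, then $B_v = P_v \cos \theta_v + Q_v \sin \theta_v$ is irreducible. Moreover, $B_v$ does not divide $B_v^*$, since $B_v^* = \kappa B_v$ with a real constant $\kappa$ would give $(1 + \kappa^2) P_v = 0$. If this is known for all $w \in \ch u$, then the irreducible factors of $P_u$ are the distinct forms $B_w$. By \eqref{rec}, none of them divides $Q_u$. Finally, the shifts by $\pi/2$ are linear changes of the variables and preserve irreducibility.
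\end{proof}

Irreducibility of secular polynomials of general graphs was studied by Kurasov and Sarnak (see \cite{Kur24}).

We call a set $Z \subset \mathbb R$ {\it sparse} if the number of its points in an interval of length $\tau$ is $o(\tau)$ as $\tau \to \infty$, uniformly in the position of the interval.

\begin{lem} \label{lem:sparse}
Let the lengths $l_v$ be rationally independent, let $\theta \in \mathbb R^m$, and let $f$ and $g$ be nonzero coprime forms. Then the set of the common real zeros of $f[\theta + tl]$ and $g[\theta + tl]$ is sparse.
\end{lem}

\begin{proof}
On the torus $\mathbb T^m = (\mathbb R / 2\pi \mathbb Z)^m$, use the local coordinates $\tan \theta_v$ or $\cot \theta_v$. Up to nonvanishing factors, $f$ and $g$ become coprime polynomials. So the set $\Sigma \subset \mathbb T^m$ of their common zeros is a real analytic set of dimension at most $m - 2$, and the compact set $\Sigma' = \Sigma + [-1, 1]\, l$ has measure zero. By the Kronecker-Weyl theorem, the line $\theta + tl$ spends time $o(\tau)$ in $\Sigma'$ during an interval of length $\tau$, uniformly in the interval.

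During a unit interval containing a common zero, the line stays in $\Sigma'$. It remains to bound the number of zeros of $f[\theta + tl]$ in a unit interval. No function $f[\theta' + zl]$, $\theta' \in \mathbb T^m$, vanishes identically, because the line is dense. Hence a uniform bound follows from Hurwitz's theorem and the compactness of $\mathbb T^m$.
\end{proof}

\bigskip

{\large \bf 3. Inverse problem by three spectra}

\bigskip

Fix a number $N \in \mathbb N$ and a set
$$
F \subset \partial G \setminus \{ r \}, \qquad |F| \ge b - 2.
$$
We call a subsequence of a spectrum {\it $N$-dense} if, from some point on, it contains at least one of any $N$ consecutive eigenvalues. An example is $\{ \la_{nN} \}_{n \ge 1}$.

\begin{prob} \label{prob:main}
Given $\Lambda(\varnothing)$, $\Lambda(\{ r \})$ and an $N$-dense subsequence of $\Lambda(F)$, find $\sigma$.
\end{prob}

The indices of the eigenvalues in the subsequence need not be known. Let $\tilde \sigma$ be a second potential on the same tree. The objects related to it will be marked with a tilde. Our main result is the following theorem.

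\begin{thm} \label{thm:main}
For every $N$, there is an open set $\Omega_N \subset (0, \infty)^m$, containing all the vectors with rationally independent coordinates, such that the following holds for $l \in \Omega_N$ and for all real $\sigma, \tilde \sigma \in L_2(G)$. If
\begin{equation} \label{two}
\Lambda(\varnothing) = \tilde \Lambda(\varnothing), \qquad \Lambda(\{ r \}) = \tilde \Lambda(\{ r \}),
\end{equation}
and some $N$-dense subsequence of $\Lambda(F)$ is contained in $\tilde \Lambda(F)$, then $\sigma = \tilde \sigma$.
\end{thm}

Being open, $\Omega_N$ also contains a dense set of vectors with commensurate coordinates, which is the case considered in \cite{Bond17}.

Suppose that \eqref{two} holds, so that $\Delta = \tilde \Delta$ and $\Delta^* = \tilde \Delta^*$. Put
$$
\mathcal W_v(\rho) = \tilde D_v^* D_v - D_v^* \tilde D_v, \qquad v \in Y := \mbox{int}\, G \cup F.
$$
Relation \eqref{defH} yields
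\begin{equation} \label{KK}
\Delta \mathcal W_v = \tilde H_v D_v - H_v \tilde D_v, \qquad K_v - \tilde K_v = \frac{\Delta \mathcal W_v}{H_v \tilde H_v}.
\end{equation}
After multiplication by a power of $\rho$, the function $\mathcal W_v$ is entire of exponential type. The polynomials $P_v$ and $D_v$ involve complementary sets of edges. So, by \eqref{asympt}, the products $\tilde H_v D_v$ and $H_v \tilde D_v$ are $O(\exp((2 \varphi_v + |G|) |\im \rho|))$. Using \eqref{asympt} on the real axis, and \eqref{KK} with Lemma~\ref{lem:free}(ii) on the imaginary axis, we get
\begin{equation} \label{growth}
\mathcal W_v(t) = o(1), \qquad \mathcal W_v(it) = O(\exp(2 \varphi_v |t|)), \qquad t \to \pm \infty.
\end{equation}

We shall use Borg's theorem for singular potentials \cite{HM04}. It states that $\sigma$ on an interval is determined by two spectra with a common Dirichlet or Neumann condition at one end and with the Dirichlet and the Neumann conditions at the other. The next lemma is Yurko's theorem \cite{Yur05, FIY08, Bond25}. We include a short proof, since we need it for arbitrary BC.

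\begin{lem} \label{lem:yurko}
(i) The spectra $\Lambda(\varnothing)$ and $\Lambda(\{ r \})$ determine $\sigma_o$.

(ii) The spectrum $\Lambda(\varnothing)$ and the spectra $\Lambda(\{ v \})$ for all but one $v \in \partial G$ determine $\sigma$.
\end{lem}

\begin{proof}
(i) The function $\mathcal W_o = \rho (\tilde S_o^{[1]} S_o - S_o^{[1]} \tilde S_o)(l_o, \la)$ is entire, and $\varphi_o = 0$. By \eqref{growth} and the theorems of Phragm\'en-Lindel\"of and Liouville, $\mathcal W_o \equiv 0$. Since $S_o$ and $S_o^{[1]}$ have no common zeros, Borg's theorem gives $\sigma_o = \tilde \sigma_o$.

(ii) Take the exceptional vertex as the root. The pair $(a_v, D_v)$ determines $\sigma_v$. This follows from (i), applied at the vertex $v$ to the tree without the edges below $v$, or from Borg's theorem if that tree is a single edge. For the boundary vertices $v$, these pairs are given. Once the potential below an internal vertex $u$ is found, \eqref{defA} expresses $(a_u, D_u)$ through the pair of a child of $u$. So we can proceed to the root.
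\end{proof}

\begin{lem} \label{lem:W0}
If \eqref{two} holds and $\mathcal W_v \equiv 0$ for all $v \in F$, then $\sigma = \tilde \sigma$.
\end{lem}

\begin{proof}
For $v \in F$, we have $D_v = \Delta_{\{ v \}}$ and $H_v = \Phi_v^2$. The Weyl function $M_v(\la)$ at the vertex $v$ equals $D_v / \Delta$ up to a factor $\pm \rho^{\pm 1}$. By \eqref{KK},
$$
\tilde M_v / M_v = \tilde D_v / D_v = (\tilde \Phi_v / \Phi_v)^2.
$$
The ratio $\tilde \Phi_v / \Phi_v$ is a real meromorphic function of $\la$. Therefore $M_v$ and $\tilde M_v$ have the same sign on the real axis, outside a discrete set.

By Green's formula, $M_v$ and $\tilde M_v$ are meromorphic Herglotz functions (with the appropriate choice of the common sign). The zeros and the poles of such a function are real and simple. Its sign changes from minus to plus at the zeros, and from plus to minus at the poles. Hence $\tilde D_v / D_v$ has neither zeros nor poles, that is, $\Lambda(\{ v \}) = \tilde \Lambda(\{ v \})$. Since $|F \cup \{ r \}| \ge b - 1$, Lemma~\ref{lem:yurko}(ii) applies.
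\end{proof}

Next we write the information carried by the third spectrum as a linear relation for the functions $\mathcal W_u$. Regard $\mathcal D(K) = \det [K_{v \wedge v'}]_{v, v' \in F}$ as a polynomial in the variables $K_u$, $u \in Y$. Put
$$
\mathcal B = \prod_{v \in V'} B_v, \qquad
E_u = (\mathcal B \tilde{\mathcal B})^{2b} \frac{\Delta}{H_u \tilde H_u} \int_0^1 \frac{\partial \mathcal D}{\partial K_u} \bigl( s K + (1 - s) \tilde K \bigr) \, ds.
$$
Every $H_u$ divides $\mathcal B^2$, so $E_u$ is a polynomial in the entries of the matrices $T_v$ and $\tilde T_v$. By \eqref{KK},
$$
\sum_{u \in Y} E_u \mathcal W_u = (\mathcal B \tilde{\mathcal B})^{2b} \bigl( \mathcal D(K) - \mathcal D(\tilde K) \bigr).
$$
By Lemma~\ref{lem:det}, $\mathcal B^{2b} \mathcal D(K)$ is a polynomial multiple of $\Delta_F$. Consequently,
\begin{equation} \label{third}
\sum_{u \in Y} E_u \mathcal W_u = 0 \quad \text{if} \quad \rho^2 \in \Lambda(F) \cap \tilde \Lambda(F), \ \rho \ne 0.
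\end{equation}

We now formulate the auxiliary linear problem. Its parameters are $l \in (0, \infty)^m$, $\theta \in \mathbb T^m$, $h > 0$ and $\eta \ge 0$. {\it Whenever we deal with this problem, all the polynomials are evaluated at $T_v = \tilde T_v = R(\theta_v + z l_v)$ and are regarded as functions of $z$.}

\begin{prob} \label{prob:lin}
Find a family $W = (W_v)_{v \in Y}$ of entire functions with the following properties.

\smallskip

($W_1$) $|W_v(z)| \le C \exp((2 \varphi_v + \eta) |\im z|)$ for all $z \in \mathbb C$.

\smallskip

($W_2$) Put $X_v = \Delta W_v / (H_v D_v)$. Let $v \in Y$ be a descendant of $u \in \mbox{int}\, G$, and let $w$ be a child of $u$ that does not lie on the path from $u$ to $v$. Then $X_v - 2 X_u$ is holomorphic at every point where the polynomial $D_u D_v \mathcal B / B_w$ does not vanish.

\smallskip

($W_3$) Every closed real interval of length $h$ contains a common zero of $\Delta_F$ and $\sum_{u \in Y} E_u W_u$.
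\end{prob}

We denote this problem by $\mathcal P(l, \theta, h, \eta)$. The following theorem is proved in Section~4.

\begin{thm} \label{thm:lin}
If the lengths $l_v$ are rationally independent, then $\mathcal P(l, \theta, h, 0)$ has no nonzero solutions for any $\theta$ and $h$.
\end{thm}

Two lemmas connect Theorem~\ref{thm:lin} with the inverse problem. In both of them, the lengths are arbitrary.

\begin{lem} \label{lem:comp}
Let $W^n$ be nonzero solutions of $\mathcal P(l^n, \theta^n, h, \eta_n)$, where $l^n \to l \in (0, \infty)^m$ and $\eta_n \to 0$. Then there exist $c_n > 0$ and $t_n \in \mathbb R$ such that a subsequence of $c_n W^n(t_n + z)$ converges locally uniformly to a nonzero solution $W$ of some problem $\mathcal P(l, \theta, h, 0)$. If, for some $v$, all the functions $W_v^n / \Phi_v^2$ are entire, then $W_v / \Phi_v^2$ is entire.
\end{lem}

\begin{proof}
Choose $c_n$ and $t_n$ so that
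\begin{equation} \label{norm}
\max_v \sup_{t \in \mathbb R} |c_n W_v^n(t)| = 1, \qquad \max_v |c_n W_v^n(t_n)| \ge 1/2.
\end{equation}
The family $c_n W^n(t_n + z)$ solves the problem with the phase $\theta^n + t_n l^n$. By the Phragm\'en-Lindel\"of theorem, it satisfies ($W_1$) with $C = 1$. Pass to a subsequence along which the phases converge in $\mathbb T^m$ and the functions converge locally uniformly. The limit is nonzero and satisfies ($W_1$) and ($W_3$).

Let $z_0$ be a point as in ($W_2$) for the limit problem. For large $n$, the corresponding functions $X_v^n - 2 X_u^n$ are holomorphic in a fixed small disk around $z_0$. They converge to $X_v - 2X_u$ locally uniformly in the punctured disk. By the maximum principle, the limit is holomorphic at $z_0$. The last assertion is proved in the same way.
\end{proof}

\begin{lem} \label{lem:blow}
Suppose that $\sigma \ne \tilde \sigma$ satisfy the spectral conditions of Theorem~\ref{thm:main}, and let $h \ge \pi (N + 3m + 1) / |G|$. Then $\mathcal P(l, \theta, h, 0)$ has a nonzero solution for some $\theta$.
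\end{lem}

\begin{proof}
By Lemma~\ref{lem:W0}, the family $\mathcal W$ is not identically zero. For $n \in \mathbb N$, put
$$
g_n(\rho) = \sin^k \frac{\rho}{nk}, \qquad W^n = g_n \mathcal W,
$$
where $k = k(n)$ is large. Then the functions $W_v^n$ are entire. By \eqref{growth} and the Phragm\'en-Lindel\"of theorem, they satisfy ($W_1$) with $\eta = 1/n$.

On $[-n, n]$, we have $|W_v^n| \le C(n) k^{-k}$. Fix a point $t > n$ with $\mathcal W(t) \ne 0$. Then $g_n(t) \sim (t/n)^k k^{-k}$ as $k \to \infty$. So we can take $k$ so large that any point $t_n$ satisfying \eqref{norm} has $|t_n| > n$. Along a subsequence, $\theta^0 + t_n l \to \theta$ in $\mathbb T^m$, and $c_n W^n(t_n + z)$ converges to a nonzero family $W$ that satisfies ($W_1$) with $\eta = 0$. By \eqref{asympt},
\begin{equation} \label{limT}
T_v(t_n + z) \to R(\theta_v + z l_v), \qquad \tilde T_v(t_n + z) \to R(\theta_v + z l_v)
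\end{equation}
locally uniformly in $z$.

Let us check ($W_2$) at a point $z_0$. By \eqref{KK},
$$
\xi_v := \frac{K_v}{\tilde K_v} - 1 = \frac{\Delta \mathcal W_v}{H_v \tilde D_v}.
$$
The factor $B_w$ occurs exactly twice in each of the products $H_v$ and $H_u^2$. Hence $K_v / K_u^2$ is a product of integer powers of $D_u$, $D_v$ and $B_{w'}$, $w' \ne w$. By \eqref{limT}, for large $n$, the function
$$
\Xi := \frac{K_v / K_u^2}{\tilde K_v / \tilde K_u^2} - 1 = \frac{\xi_v - (2 + \xi_u) \xi_u}{(1 + \xi_u)^2}
$$
is holomorphic at $\rho = t_n + z$ for all $z$ in a fixed small disk around $z_0$. In the punctured disk, $K_u$ and $\tilde K_u$ have the same finite nonzero limit, so $\xi_u(t_n + z) \to 0$. Therefore the holomorphic functions $c_n (g_n \Xi)(t_n + z)$ converge to $X_v - 2 X_u$ locally uniformly in the punctured disk. This gives ($W_2$).

Imposing the Dirichlet condition at all the vertices restricts the form domain of $L(F)$ to a subspace of codimension at most $m + 1$. The resulting eigenvalues are $(\pi j / l_v + o(1))^2$, $j \in \mathbb N$, $v \in V'$. Hence every sufficiently distant $\rho$-interval of length $h$ contains the square roots of at least $|G| h / \pi - 3m - 1 \ge N$ consecutive eigenvalues of $L(F)$. One of these eigenvalues belongs to $\tilde \Lambda(F)$. Multiplying \eqref{third} by $c_n g_n$ and using \eqref{limT}, we obtain ($W_3$).
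\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Omega_N$ be the interior of the set of those $l$ for which the uniqueness assertion holds. Suppose that $l \notin \Omega_N$ has rationally independent coordinates. Then the assertion fails for some $l^n \to l$. Lemma~\ref{lem:blow} gives nonzero solutions of problems $\mathcal P(l^n, \theta^n, h, 0)$ with a common $h$. By Lemma~\ref{lem:comp}, some problem $\mathcal P(l, \theta, h, 0)$ has a nonzero solution. This contradicts Theorem~\ref{thm:lin}.
\end{proof}

\bigskip

{\large \bf 4. Uniqueness for the linear problem}

\bigskip

In this section, we prove Theorem~\ref{thm:lin}, so the lengths are rationally independent. Conditions ($W_1$) and ($W_2$), which come from the first two spectra, reduce the problem to finitely many unknown constants. That is why a small fraction of the third spectrum is enough.

Call a point $z$ {\it exceptional} if some $B_w$ with $w \ne o$ vanishes at $z$ together with one of the functions $B_{w'}$, $w' \ne w$, or $D_v$, $v \in V'$. The two forms in each such pair are irreducible and depend on different sets of variables (note that $D_v$ depends on $\theta_o$). By Lemmas~\ref{lem:free} and~\ref{lem:sparse}, the exceptional points form a sparse subset of $\mathbb R$. We shall remove them with the help of the following standard fact.

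\begin{lem} \label{lem:mult}
Let $Z \subset \mathbb R$ be sparse, $p \in \mathbb N$ and $\eta > 0$. There is an entire function $g \not\equiv 0$ that has zeros of multiplicity at least $p$ on $Z$ and satisfies $|g(z)| \le C \exp(\eta |\im z|)$.
\end{lem}

\begin{proof}
Count each point of $Z$ with multiplicity $p$. For large $\tau$, every interval $[j\tau, (j+1)\tau)$ contains at most $n = \lfloor \eta \tau / (2\pi) \rfloor$ points. Add points so that it contains exactly $n$. After a translation, the resulting points $t_j$ are nonzero, and their signed counting function is $\nu(t) = nt/\tau + O(1)$. The product $g_0(z) = \lim_{s \to \infty} \prod_{|t_j| < s} (1 - z/t_j)$ satisfies
$$
\log |g_0(z)| = -\mbox{Re} \int_{\mathbb R} \frac{z \, \nu(t)}{t (t - z)} \, dt = \frac{\pi n}{\tau} |\im z| + O(\log (2 + |z|)), \qquad |\im z| \ge 1,
$$
where the integral is a principal value at infinity. The upper bound extends to $|\im z| \le 1$, since $|g_0|$ increases with $|\im z|$. Take $g(z) = g_0(z) z^{-k} \sin^k (\eta z / (2k))$ with a large $k$.
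\end{proof}

\begin{lem} \label{lem:const}
Let $W$ solve $\mathcal P(l, \theta, h, 0)$, and let $W_u / \Phi_u^2$ be entire for some $u \in Y$. Then $W_u = c \, \Phi_u^2$ with a constant $c$. If $u$ is an internal vertex, then $c = 0$.
\end{lem}

\begin{proof}
An entire quotient of functions of exponential type has exponential type. By ($W_1$) and Lemma~\ref{lem:free}(ii), the function $W_u / \Phi_u^2$ is bounded outside a horizontal strip. By the theorems of Phragm\'en-Lindel\"of and Liouville, it is a constant $c$.

Let $u$ be internal. At most one vertex of $V'$ lies outside $Y$, so $u$ has two distinct children $v \in Y$ and $w$. We first construct $\theta^* \in \mathbb T^m$ at which
\begin{equation} \label{star}
B_w = \Delta = 0, \qquad B_w^* \Psi P_v D_v \ne 0,
\end{equation}
where $\Psi$ is the polynomial $\Phi_v / B_w$.

If $P_j \ne 0$, then $B_j = P_j \cos \theta_j + Q_j \sin \theta_j$ can be made zero or nonzero by the choice of $\theta_j$. Moving from the boundary, choose the angles at all the vertices $j$ off the path from $u$ to $r$ so that $B_v = B_w = 0$ and $B_j \ne 0$ for the other such $j$. Then $P_v$, $\sin \theta_v$, $B_w^*$, $\Psi$, $\Phi_u$ and $Q_u^v$ are nonzero, while $P_u^v = P_u = Q_u = 0$. By \eqref{DA}, $\Delta = 0$ and $(D_u, D_u^*) \ne 0$ for any choice of the remaining angles. A change of $\theta_o$ rotates the last vector, so we can achieve $D_u \ne 0$. Then \eqref{defA} gives $D_v = D_u Q_u^v \sin \theta_v \ne 0$, and \eqref{star} holds.

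By Lemma~\ref{lem:free}(i), $z = 0$ is a simple zero of $B_w[\theta^* + zl]$. So each passage of the line $\theta + tl$ sufficiently close to $\theta^*$ produces a nearby real zero of $B_w$. The line returns to any neighborhood of $\theta^*$ with bounded gaps, while the exceptional set is sparse. Hence there are non-exceptional simple zeros $t_n$ of $B_w$ such that $\theta + t_n l \to \theta^*$ in $\mathbb T^m$.

By \eqref{rec} and \eqref{DA},
$$
X_u = \frac{c \, \Delta}{P_u D_u} = c \, \frac{a_u}{D_u} + c \sum_{j \in \ch u} \frac{B_j^*}{B_j}, \qquad X_v = \frac{\Delta W_v}{B_w^2 \Psi^2 P_v D_v}.
$$
Denote $d/dz$ by a dot. At $t_n$, the function $X_u$ has at most a simple pole, with the residue $c B_w^* / \dot B_w$. By ($W_2$), the principal part of $X_v$ at $t_n$ is twice that of $X_u$. Since $\Delta(t_n) \ne 0$, this means that $W_v(t_n) = 0$ and
$$
\Delta \dot W_v = 2 c \, B_w^* \dot B_w \Psi^2 P_v D_v \quad \text{at} \quad z = t_n.
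$$
By Bernstein's inequality, $\dot W_v$ is bounded on $\mathbb R$. In view of \eqref{star}, the left-hand side tends to zero, while the coefficient of $c$ has a nonzero limit. Thus $c = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
Suppose that a nonzero solution exists. Order $Y$ so that ancestors precede their descendants. We prove by induction on $k$ that some problem $\mathcal P(l, \theta, h, 0)$ has a nonzero solution for which $W_v / \Phi_v^2$ is entire at the first $k$ vertices. The phase $\theta$ may change at each step.

Let $W$ be such a solution, and let $v$ be the next vertex. By Lemma~\ref{lem:const}, $X_u \equiv 0$ for all the internal ancestors $u$ of $v$. A zero of $\Phi_v$ is a zero of some $B_w$, where $w$ is a child of such an ancestor and is off the path to $v$. If this zero is not exceptional, then $\Delta \ne 0$ there, and $X_v$ is holomorphic there by ($W_2$). So the function $W_v / \Phi_v^2 = X_v P_v D_v / \Delta$ can have poles only at the exceptional points. Their orders are bounded, because $\Phi_v^2$ is a finite exponential sum.

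By Lemma~\ref{lem:mult} with $\eta = 1/n$, there are functions $g_n$ such that $g_n W_v / \Phi_v^2$ is entire. The family $g_n W$ is a nonzero solution of $\mathcal P(l, \theta, h, 1/n)$, and its quotients at the first $k$ vertices remain entire. Lemma~\ref{lem:comp} completes the induction step.

At the end, Lemma~\ref{lem:const} gives a solution of the form
$$
W_u = 0, \quad u \in \mbox{int}\, G, \qquad W_v = c_v \Phi_v^2, \quad v \in F,
$$
where not all $c_v$ are zero. For $v \in F$, the variable $K_v$ occurs in the determinant $\mathcal D$ only as a diagonal entry. So $\partial \mathcal D / \partial K_v$ is the determinant in \eqref{det} for $I = F \setminus \{ v \}$, and
$$
\sum_{u \in Y} E_u W_u = \frac{\mathcal B^{4b} \Delta^{|F| - 1}}{\prod_{v \in F} \Phi_v^2} \cdot \sum_{v \in F} c_v \Delta_{F \setminus \{ v \}}.
$$
The first factor is a product of forms $B_j$. The second one is a nonzero form of the same degree as $\Delta_F$. By Lemma~\ref{lem:free}(iii),~(iv), neither factor is divisible by the irreducible form $\Delta_F$. By Lemma~\ref{lem:sparse}, the common real zeros of $\Delta_F$ and $\sum E_u W_u$ form a sparse set. This contradicts ($W_3$).
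\end{proof}

\bigskip

{\large \bf 5. Examples of non-uniqueness}

\bigskip

In this section, we show that the assumptions of Theorem~\ref{thm:main} are essential. The first construction works on every tree. It uses the effect, known from \cite{GS99, Piv00}, that common eigenvalues of adjacent edges cause non-uniqueness.

\begin{thm} \label{thm:nonuniq}
Let the edge lengths be arbitrary, and let $v_1 \ne v_2$ be boundary vertices. Let $\mathcal J$ be a finite set of pairs $(I, n)$, $I \subset \partial G$, $n \in \mathbb N$. Then there exist $\sigma \ne \tilde \sigma$ such that
$$
\Lambda(I) = \tilde \Lambda(I) \ \text{ for all } I \subset \partial G \setminus \{ v_1, v_2 \}, \qquad \la_n(I) = \tilde \la_n(I) \ \text{ for all } (I, n) \in \mathcal J.
$$
\end{thm}

Consequently, the condition $|F| \ge b - 2$ in Theorem~\ref{thm:main} is necessary. Moreover, $\Lambda(\varnothing)$ and $\Lambda(\{ r \})$ together with finitely many further eigenvalues do not determine the potential.

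\begin{proof}
Identify the path from $v_1$ to $v_2$ with an interval $[0, d]$. We first work with piecewise smooth potentials $q$, to which point masses at $v_1$ and $v_2$ may be added. These masses turn the Neumann conditions into Robin ones.

Put $k = |\mathcal J| + 2$ and fix numbers $\mu_1 < \dots < \mu_k$. On each edge of the path, consider the problem with the Dirichlet conditions at the internal vertices and with the conditions of the type BC at $v_1$ and $v_2$. By the classical inverse theory \cite{FY01, PT87}, we can choose $q$ so that all $\mu_j$ are eigenvalues of all these problems. Suitable multiples of their eigenfunctions join into real functions $\psi_j \in C^1[0, d]$ that vanish at the internal vertices. Extended by zero, $\psi_j$ is an eigenfunction of every $L(I)$ with $I \subset \partial G \setminus \{ v_1, v_2 \}$.

We apply the double commutation method (see \cite{GT96}) along the path. Let $\psi = \psi_j$, $\| \psi \|_{L_2} = 1$, and $t > -1$. Put $\omega(x) = 1 + t \int_0^x \psi^2$, $\chi = t \psi / \omega$, and
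$$
q^t = q - 2 (\chi \psi)' - (\chi \psi)(0) \, \delta_{v_1} + (\chi \psi)(d) \, \delta_{v_2}, \qquad y^t(x) = y(x) - \chi(x) \int_0^x \psi y.
$$
Off the path, $q$ and $y$ are not changed.

Let $y$ be an eigenfunction of one of these problems $L(I)$, with an eigenvalue $\la$. Then $(\la - \mu_j) \int_0^x \psi y = y \psi' - y' \psi$ on the whole path, because the right-hand side is continuous at the internal vertices. Direct differentiation now shows that $y^t$ solves the equation with $q^t$ and $\la$ on every edge. Since $\chi \in C^1[0, d]$ vanishes at the internal vertices, the matching conditions are preserved. If $y \perp \psi$, then $y^t = y$ and $(y^t)' = y' - \chi \psi y$ at both ends, so $y^t$ satisfies the boundary conditions for $q^t$. The same conditions hold for $\psi^t = \psi / \omega$.

The operator $y \mapsto y^t$ is the identity plus a Volterra operator, so it is boundedly invertible in $L_2(G)$. It maps an orthonormal eigenbasis containing $\psi$ to a basis of eigenfunctions with the same eigenvalues. Thus $\Lambda(I)$ is preserved.

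The functions $\psi_i^t$ again belong to $C^1[0,d]$ and vanish at the internal vertices. So we can apply this transformation successively for $j = 1, \dots, k$, with parameters $t_1, \dots, t_k$. Let $\kappa_i$ be the ratio of the boundary values of $\psi_i$ at $d$ and at $0$, where the derivative is taken at a Dirichlet end. The $j$-th step divides $\kappa_j$ by $1 + t_j$ and preserves the other $\kappa_i$. Hence different parameters give different potentials.

The constant $\bar q$ of Remark~\ref{rem:q} and the eigenvalues $\la_n(I)$, $(I, n) \in \mathcal J$, define a continuous map from $(-1, \infty)^k$ to $\mathbb R^{k-1}$. By the Borsuk-Ulam theorem, it is not injective. Take two potentials with the same image and subtract their common constant $\bar q$. By Remark~\ref{rem:q}, we get the required $\sigma$ and $\tilde \sigma$.
\end{proof}

The second example shows the role of the edge lengths. Denote by $n(G)$ the least number $n$ for which some spectra $\Lambda(I_1), \dots, \Lambda(I_n)$ determine every real $\sigma \in L_2(G)$. For star-shaped graphs, this number is governed by the coin-weighing problem. The counting and the probabilistic arguments below follow Erd\H{o}s and R\'enyi \cite{ER63}.

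\begin{thm} \label{thm:star}
Let $G$ be a star-shaped graph with $b$ edges. If the edges have equal lengths, then $n(G) \ge b / \log_2 (b + 1) - 1$. For arbitrary lengths and all sufficiently large $b$, we have $n(G) \le 15 \, b / \ln b$.
\end{thm}

\begin{proof}
Let the lengths be equal, and orient all the edges towards the center. Fix two different potentials on an edge. For $J \subset \partial G$, place the first one on the edges incident to $J$ and the second one on the other edges. By symmetry, $\Lambda(I)$ depends only on $|J|$ and on the number of the Neumann vertices of $L(I)$ in $J$. So $n$ spectra take at most $(b + 1)^{n + 1}$ values on these $2^b$ potentials. This gives the lower bound.

For the upper bound, we may take the Neumann conditions as BC. Let $I \subset \partial G \setminus \{ r \}$. By Lemma~\ref{lem:yurko}(i), the spectra $\Lambda(I)$ and $\Lambda(I \cup \{ r \})$ determine $T_o$. By \eqref{rec}, they also determine the product
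$$
\prod_{v \in I} S_v(l_v, \la) \prod_{v \in \partial G \setminus (I \cup \{ r \})} C_v(l_v, \la).
$$
The functions $S_v(l_v, \cdot)$ and $C_v(l_v, \cdot)$ have simple zeros and no common ones. Put $x_v(\la) = 1$ at the zeros of the first function, $x_v(\la) = -1$ at the zeros of the second one, and $x_v(\la) = 0$ elsewhere. Using the sets $\varnothing, I_1, \dots, I_k$, that is, $2k + 2$ spectra, we find the sums $\sum_{v \in I_j} x_v(\la)$ for every $\la$. If such sums distinguish the vectors of $\{ 0, \pm 1 \}^{b-1}$, then we know two spectra on each edge, and Borg's theorem gives $\sigma$.

Choose $k = \lceil 7b / \ln b \rceil$ sets $I_j$ independently and uniformly. Consider a vector in $\{ 0, \pm 1, \pm 2 \}^{b-1}$ with $s \ge 1$ nonzero entries. By the Littlewood-Offord-Erd\H{o}s inequality \cite{Erd45}, its sum over $I_j$ vanishes with probability at most $2^{-s} \binom{s}{\lfloor s/2 \rfloor} \le \min(1/2, s^{-1/2})$. We treat the cases $s \le \sqrt b$ and $s > \sqrt b$ separately. The probability that all $k$ sums vanish for some nonzero vector is at most
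$$
(5b)^{\sqrt b} \, 2^{-k} + 5^b \, b^{-k/4}.
$$
This tends to zero as $b \to \infty$, since $5 < e^{7/4}$. So suitable sets exist, and $2k + 2 \le 15 \, b / \ln b$ for large $b$.
\end{proof}

\end{document}
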